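\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{preview}{Theorem \ref{main}, preview}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\res}{\mathbin{\restriction}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\trcl}{trcl}

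\title{Cellular generation through directed colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A class of morphisms is cellularly generated if it is built from a set by pushouts and transfinite compositions. For locally finitely presentable categories, Cox, Kamsma and Rosick\'y characterised this property in two ways: by filtrations made of quasieffective squares, and by restrictions to $\Sigma_1$-elementary submodels of the universe. We give a short proof of their theorem. The pushout squares are exactly the directed colimits of a fixed set of squares, so directed colimits are the only ones that need to be computed. The remaining categorical work is done by a single lemma on chains, applied once vertically and once horizontally.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many arguments about a proper class of morphisms become available only when the class is controlled by a set. The standard example is Quillen's small object argument \cite{Quillen}, which produces factorisations from a set of generators. A class obtained from a set by pushouts and transfinite compositions is called \emph{cellularly generated}. This describes the class from below. In practice one often wants to recognise such a class from above, by taking its large members apart.

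In module theory, decompositions of this kind come from the Hill lemma \cite{Stovicek}, whose categorical counterpart is the fat small object argument \cite{MRV}. In model theory, Lieberman, Rosick\'y and Vasey related them to stable independence \cite{LRV}. In set theory, Cox used traces on elementary submodels to characterise deconstructible classes of modules \cite{CoxDecon} and cellularly generated classes of monomorphisms of monoid acts \cite{CoxActs}. Cox, Kamsma and Rosick\'y \cite{CKR} recently brought these strands together in one theorem.

\textbf{Main result.} We give a simpler proof of that theorem, \cite[Theorem 3.2]{CKR}. Call a commutative square \emph{$\M$-quasieffective} if its horizontal edges and its \emph{corner map}, the induced morphism out of the pushout, belong to $\M$.

\begin{preview}
For a cellularly closed class $\M$ in a locally finitely presentable category, three conditions are equivalent:
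\begin{enumerate}[label=(\roman*)]
\item $\M$ is cellularly generated;
\item each sufficiently large member of $\M$ has a smooth filtration by $\M$-quasieffective squares;
\item for almost every $\NN \prec_1 (V,\in)$ and all $f \in \M \cap \NN$, the inclusion square $f \res \NN \to f$ is $\M$-quasieffective.
\end{enumerate}
\end{preview}

The proof in \cite{CKR} is the only earlier one that we know. Two observations remove most of its work.

The first concerns the set theory. One needs $\NN$ to contain a cell decomposition of $f$, and one needs restriction to $\NN$ to preserve the colimits in it. The obstacle is that a universal property is not a $\Sigma_1$-formula. In \cite[Proposition 2.18 and Appendix A]{CKR} this is overcome by constructing arbitrary colimits of structures from terms, constructing the reflection into the models of a theory, computing the L\'evy complexity of each step, and passing through the Mostowski collapse. We need none of this. There is a \emph{set} $\PP$ such that a square is a pushout if and only if it is a directed colimit of members of $\PP$. Directed colimits are described by elements, so this condition is visibly $\Sigma_1$ and visibly survives restriction (Lemma \ref{pushouts}).

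The second concerns the category theory. The corner map of a square does not change when the square is transposed. So one lemma about corner maps along a chain (Lemma \ref{chains}) serves both for filtrations, which run vertically, and for cell decompositions, which run horizontally. It replaces the doubly indexed transfinite construction of \cite[Lemma 3.5]{CKR} and, together with pushout cancellation, the diagram chase in \cite[Proposition 3.8]{CKR}.

We use no result of \cite{CKR}, but we keep its cycle of implications and two of its constructions: the chain of submodels in Proposition \ref{three-two} and the auxiliary chain in Proposition \ref{one-three}. The tools that we add are familiar from other settings. Lemma \ref{chains} is a standard property of corner maps; compare \cite[Section 5]{RV}. Witnessing membership in a class by a directed system of small members is the idea behind Shelah's presentation theorem \cite{Shelah}, and the L\'evy complexity of accessible categories is studied in \cite{BCMR}.

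\textbf{Overview.} Section \ref{sec:prelim} fixes terminology and recalls textbook facts. Section \ref{sec:main} begins with the full statement of the theorem, which is then proved in three lemmas and one proposition for each implication.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Categorical preliminaries}
Our reference for locally presentable categories is \cite{AR}. We write $\K^2$ for the arrow category of $\K$. Colimits of arrows, spans and squares are computed componentwise.

\begin{definition}
A chain $(A_i)_{i<\delta}$ is \emph{smooth} if $A_\ell = \colim_{i<\ell} A_i$ for each limit ordinal $\ell<\delta$. The \emph{rank} of an object is the least regular $\theta$ for which it is $\theta$-presentable. A \emph{smooth filtration} of an object $A$ of rank $\theta$ is a smooth chain with colimit $A$, whose length is less than $\theta$ and whose members have rank less than $\theta$. Ranks of morphisms are taken in $\K^2$.
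\end{definition}

\begin{definition}
For a class $\X$ of morphisms in a cocomplete category, $\cell(\X)$ consists of the composites $A_0 \to A_\delta$ of smooth chains $(A_i)_{i \leq \delta}$ in which each link $A_i \to A_{i+1}$ is an isomorphism or a pushout of a member of $\X$. A class $\M$ is \emph{cellularly closed} if $\M = \cell(\M)$, and \emph{cellularly generated} if $\M = \cell(\M_0)$ for a set $\M_0$.
\end{definition}

Chains can be pushed out and concatenated, so $\cell(\X)$ is always cellularly closed.

Let $\LL$ be a finitary many-sorted language, and let $|\LL|$ count its sorts and symbols. A \emph{limit theory} $T$ is a set of sentences $\forall \bar x (\varphi(\bar x) \to \exists! \bar y\, \psi(\bar x, \bar y))$, where $\varphi$ and $\psi$ are finite conjunctions of atomic formulas. Up to equivalence, the locally finitely presentable categories are the categories $\Mod(T)$ of models and homomorphisms of limit theories \cite[Theorem 5.9]{AR}.

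\begin{fact}
\label{cat-facts}
Let $\K = \Mod(T)$ and let $\theta$ be a regular cardinal.
\begin{enumerate}[label=(\roman*)]
\item A cocone $(a_i \colon A_i \to A)_{i \in I}$ on a directed diagram $(a_{ij} \colon A_i \to A_j)$ is a colimit if and only if:
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item every element of $A$ is of the form $a_i(x)$;
\item whenever $A \models R(a_i(\bar x))$, with $R$ a relation symbol or equality, we have $A_j \models R(a_{ij}(\bar x))$ for some $j \geq i$.
\end{enumerate}
\item The category of spans in $\K$ is locally finitely presentable.
\item A pushout of $\theta$-presentable objects is $\theta$-presentable. A morphism is $\theta$-presentable if and only if its domain and codomain are.
\item If $\theta > |\LL| + \aleph_0$, then $A$ is $\theta$-presentable if and only if $|A| < \theta$.
\end{enumerate}
\end{fact}

\begin{proof}
Item (i) is the usual description of directed colimits of structures, which preserve limit sentences. Item (ii) is a case of \cite[Corollary 1.54]{AR}, and the first half of (iii) is a case of \cite[Proposition 1.16]{AR}. For the second half, let $f \colon A \to B$. Then $\Hom(f,g)$ is a pullback of hom-sets out of $A$ and $B$, while $\Hom(A,X) \cong \Hom(f, X \to 1)$ and $\Hom(B,X) \cong \Hom(f, \mathrm{id}_X)$. In (iv), sufficiency follows from (i). Necessity holds because $A$ is the $\theta$-directed union of its elementary substructures of size less than $\theta$.
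\end{proof}

\subsection{Set-theoretical preliminaries}
We work in ZFC. A \emph{subuniverse} is a set $\NN$ with $(\NN,\in) \prec_1 (V,\in)$. A property is \emph{$\Sigma_1$} if it is equivalent in $V$ to a $\Sigma_1$-formula. Such properties are closed under conjunction, disjunction, existential quantifiers and bounded universal quantifiers \cite[Lemma 13.10]{Jech}. They include first-order satisfaction \cite[Section III.1]{Barwise}, and conditions such as (D1) and (D2) that quantify only over elements, and finite tuples of elements, of given sets.

\begin{fact}
\label{set-facts}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item (Elementarity.) If some set has a given $\Sigma_1$-property with parameters in a subuniverse $\NN$, then some element of $\NN$ has it.
\item Every infinite set is included in a subuniverse of the same cardinality, and the union of a nonempty chain of subuniverses is a subuniverse.
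\item If $x$ and a cardinal $\kappa > |x|$ belong to a subuniverse $\NN$, and $\NN \cap \kappa$ is transitive, then $x \subseteq \NN$.
\end{enumerate}
\end{fact}

\begin{proof}
Item (i) is immediate from the definition. Item (ii) is the L\"owenheim--Skolem theorem, applied in a large $H_\theta \prec_1 V$, together with the Tarski--Vaught argument. For (iii), use (i) to find in $\NN$ a surjection onto $x$ from an ordinal below $\kappa$. That ordinal is a subset of $\NN$, and hence so is $x$.
\end{proof}

In particular, a subuniverse contains $0$ and is closed under forming tuples, taking their entries, and applying functions. It contains an ordinal $\alpha$ if and only if it contains $\alpha+1$.

\begin{definition}
A property holds for \emph{almost every} subuniverse if there is a set $q$ such that it holds for all subuniverses $\NN \supseteq q$.
\end{definition}

Finitely many such properties hold simultaneously almost everywhere. For any set $x$, almost every $\NN$ includes the transitive closure $\trcl\{x\}$.

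Once $\LL$ and $T$ are fixed, we consider only subuniverses that include $\trcl\{\LL,T\}$. For a model $A \in \NN$, the \emph{restriction} $A \res \NN$ is the substructure with underlying set $A \cap \NN$. By elementarity this set is closed under the operations and contains the witnesses that $T$ requires, so $A \res \NN$ is a model of $T$. A morphism $f \colon A \to B$ in $\NN$, coded together with its domain and codomain, restricts to $f \res \NN \colon A \res \NN \to B \res \NN$. Restriction is functorial, and the inclusions form a square $f \res \NN \to f$. If $\trcl\{x\} \subseteq \NN$, then every model and morphism that occurs in $x$ is its own restriction.

\section{Cellular generation in locally finitely presentable categories}
\label{sec:main}

\begin{definition}
Consider a morphism $f \to f'$ in $\K^2$, that is, a commutative square
\[\begin{tikzcd}
A' \arrow[r, "f'"] & B' \\
A \arrow[u] \arrow[r, "f"'] & B \arrow[u]
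\end{tikzcd}\]
Its \emph{corner map} is the induced morphism $A' \sqcup_A B \to B'$. The square is \emph{$\M$-quasieffective} if $f$, $f'$ and the corner map all belong to $\M$.
\end{definition}

\begin{theorem}[Cox, Kamsma and Rosick\'y]
\label{main}
For a cellularly closed class $\M$ of morphisms in a locally finitely presentable category $\K$, these conditions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\M$ is cellularly generated.
\item For some cardinal $\mu$, each $f \in \M$ of rank greater than $\mu$ has a smooth filtration in $\K^2$ all of whose connecting morphisms and coprojections are $\M$-quasieffective.
\item However $\K$ is presented as $\Mod(T)$, with $T$ a limit theory in a finitary language $\LL$, one can find a regular uncountable $\kappa > |\LL|$ and a set $p$ with this property: if $\NN \prec_1 (V,\in)$ contains $p$, $T$, $\LL$ and $\kappa$, and $\NN \cap \kappa$ is transitive, then $f \res \NN \to f$ is $\M$-quasieffective for all $f \in \M \cap \NN$.
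\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (i) and (ii) are invariant under equivalence, so we fix an arbitrary presentation $\K = \Mod(T)$ for the rest of the section. For this presentation, (iii) is equivalent to the following.
\begin{enumerate}
\item[(iii$'$)] For almost every $\NN$, the square $f \res \NN \to f$ is $\M$-quasieffective for all $f \in \M \cap \NN$.
\end{enumerate}
Indeed, given $\kappa$ and $p$, take $q = \kappa \cup \{p,T,\LL,\kappa\}$. Given $q \supseteq \trcl\{\LL,T\}$, take $p = q$ and $\kappa = (|q| + |\LL| + \aleph_0)^+$, and apply Fact \ref{set-facts}(iii). Propositions \ref{two-one}, \ref{three-two} and \ref{one-three} establish (ii) $\Rightarrow$ (i), (iii$'$) $\Rightarrow$ (ii) and (i) $\Rightarrow$ (iii$'$).
\end{proof}

\begin{remark}
The theorem asserts only that $\mu$ exists, and our value depends on $\M$. This cannot be avoided, although \cite[Proposition 3.7]{CKR} states a value that depends only on $\LL$. In $\Set$, let $\M$ be generated by $\emptyset \to X$, with $X$ uncountable. The members of $\M$ between sets smaller than $X$ are bijections. So $\emptyset \to X$ has no filtration as in (ii), which forces $\mu > |X|$.
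\end{remark}

\begin{lemma}
\label{chains}
Let $\X$ be cellularly closed and let $(g_i \colon X_i \to Y_i)_{i \leq \delta}$ be a smooth chain in $\K^2$. If the corner map of $g_i \to g_{i+1}$ is in $\X$ for all $i<\delta$, then so is the corner map of $g_0 \to g_\delta$.
\end{lemma}

\begin{proof}
Put $P_i = X_\delta \sqcup_{X_i} Y_i$. Pushouts commute with colimits of chains, so $(P_i)_{i \leq \delta}$ is smooth. Its composite $P_0 \to P_\delta = Y_\delta$ is the corner map of $g_0 \to g_\delta$. In the diagram
\[\begin{tikzcd}
X_\delta \arrow[r] & P_i \arrow[r] & P_{i+1} \\
X_{i+1} \arrow[u] \arrow[r] & X_{i+1} \sqcup_{X_i} Y_i \arrow[u] \arrow[r] & Y_{i+1} \arrow[u]
\end{tikzcd}\]
the left square and the rectangle are pushouts, hence so is the right square. Thus each link $P_i \to P_{i+1}$ is a pushout of a member of $\X$.
\end{proof}

\begin{proposition}[(ii) $\Rightarrow$ (i) in Theorem \ref{main}]
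\label{two-one}
Let $\mu$ be an infinite cardinal as in (ii), and let $\M_0$ be a set of representatives for the members of $\M$ of rank at most $\mu$. Then $\M = \cell(\M_0)$.
\end{proposition}

\begin{proof}
Write $\X = \cell(\M_0) \subseteq \M$. We show that each $f \colon A \to B$ in $\M$ belongs to $\X$, by induction on its rank $\theta$. We may assume $\theta > \mu$. Take a filtration $(f_i \colon A_i \to B_i)_{i<\delta}$ as in (ii) and put $f_\delta = f$. Here $\delta$ is a limit ordinal, as otherwise $f$ would have rank less than $\theta$.

The morphism $f_0$ and the corner maps of the squares $f_i \to f_{i+1}$ lie in $\M$, and they have rank less than $\theta$ by Fact \ref{cat-facts}(iii). So they lie in $\X$. Now $f$ factors as
\[
A \longrightarrow A \sqcup_{A_0} B_0 \longrightarrow B.
\]
The first morphism is a pushout of $f_0$, and the second is in $\X$ by Lemma \ref{chains}.
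\end{proof}

The other two implications rest on the behaviour of restriction, first on directed colimits and then on pushouts.

\begin{lemma}
\label{directed}
Suppose that a directed diagram $(A_i)_{i \in I}$ and a colimit cocone $(a_i \colon A_i \to A)_{i \in I}$ belong to a subuniverse $\NN$. Then $I \cap \NN$ is directed, and $(a_i \res \NN)_{i \in I \cap \NN}$ exhibits $A \res \NN$ as the colimit of $(A_i \res \NN)_{i \in I \cap \NN}$.
\end{lemma}

\begin{proof}
Directedness, (D1) and (D2) each ask for witnesses: an upper bound, a pair $(i,x)$, and an index $j$. When the data are in $\NN$, elementarity provides witnesses in $\NN$.
\end{proof}

\begin{lemma}
\label{pushouts}
There is a set $\PP$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Being a pushout square in $\K$ is $\Sigma_1$ in the parameters $\PP$, $T$ and $\LL$.
\item If a subuniverse $\NN \supseteq \trcl\{\PP\}$ contains a pushout square $S$, then $S \res \NN$ is a pushout square.
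\end{enumerate}
\end{lemma}

\begin{proof}
By Fact \ref{cat-facts}(ii) there is a set of spans of which every span is a directed colimit. Complete each of them to a pushout square, and let $\PP$ be the set of these squares. Forming pushouts is functorial and commutes with directed colimits. Hence
\begin{equation}
\label{criterion}
\text{$S$ is a pushout} \iff \text{$S$ is a directed colimit of squares in $\PP$.} \tag{$*$}
\end{equation}
The right-hand side says that there exist a directed diagram $(S_i)_{i \in I}$ of members of $\PP$ and a cocone to $S$ that satisfies (D1) and (D2) at all four vertices. This is $\Sigma_1$, which proves (i).

For (ii), elementarity lets us take this diagram and cocone in $\NN$. By Lemma \ref{directed}, $S \res \NN$ is the directed colimit of the squares $S_i \res \NN$ with $i \in I \cap \NN$. But $S_i \res \NN = S_i \in \PP$, so $S \res \NN$ is a pushout by \eqref{criterion}.
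\end{proof}

\begin{proposition}[(iii$'$) $\Rightarrow$ (ii) in Theorem \ref{main}]
\label{three-two}
Let $q$ be a set that witnesses (iii$'$), enlarged so that $q \supseteq \trcl\{\LL,T,\PP\}$ and $|q| \geq |\LL| + \aleph_0$. Then (ii) holds with $\mu = |q|^+$.
\end{proposition}

\begin{proof}
Let $f \colon A \to B$ in $\M$ have rank greater than $\mu$, and enumerate $A \cup B$ as $\{x_i : i<\nu\}$ with $\nu = |A \cup B|$. By Fact \ref{cat-facts}(iii) and (iv), $\nu > |q|$ and $f$ has rank $\nu^+$.

Using Fact \ref{set-facts}(ii), we build an increasing chain of subuniverses $(\NN_i)_{i \leq \nu}$ with $|\NN_i| \leq |q| + |i|$. Start with $\NN_0 \supseteq q \cup \{f\}$ and take unions at limits. Given $\NN_i$, write $f_i \colon A_i \to B_i$ for $f \res \NN_i$. Choose a pushout square $S_i$ on the span $A \leftarrow A_i \to B_i$, and let $u_i$ be the resulting corner map of $f_i \to f$. Then choose $\NN_{i+1}$ to contain $x_i$, $S_i$ and $u_i$.

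The chain $(f_i)_{i \leq \nu}$ is smooth and $f_\nu = f$. For $i<\nu$ the rank of $f_i$ is at most $(|q|+|i|)^+ \leq \nu$. So $(f_i)_{i<\nu}$ is a smooth filtration of $f$. By (iii$'$), all $f_i$ and $u_i$ are in $\M$.

Let $i<j \leq \nu$. Since $A_i, B_i \subseteq \NN_j$, Lemma \ref{pushouts}(ii) shows that $S_i \res \NN_j$ is a pushout on the span $A_j \leftarrow A_i \to B_i$. So $u_i \res \NN_j$ is the corner map of $f_i \to f_j$. It lies in $\M$ by (iii$'$), applied to $u_i \in \M \cap \NN_j$.
\end{proof}

\begin{proposition}[(i) $\Rightarrow$ (iii$'$) in Theorem \ref{main}]
\label{one-three}
Let $\M = \cell(\M_0)$, where the set $\M_0$ contains, without loss of generality, the identity of an initial object. Then (iii$'$) holds with $q = \trcl\{\LL,T,\PP,\M_0\}$.
\end{proposition}

\begin{proof}
Let $\NN \supseteq q$ be a subuniverse and let $f \in \M \cap \NN$. Isomorphisms are pushouts of the identity of an initial object. So there are a smooth chain $(A_i)_{i \leq \delta}$ with composite $f$ and squares $(S_i)_{i<\delta}$ that exhibit each link $A_i \to A_{i+1}$ as a pushout of some $C_i \to D_i$ in $\M_0$. This statement is $\Sigma_1$ by Fact \ref{cat-facts}(i) and Lemma \ref{pushouts}(i). We may therefore take these data in $\NN$, and then $\delta \in \NN$.

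For $\alpha \leq \delta$ put
\[
X_\alpha = \colim_{i \leq \alpha,\ i \in \NN} A_i \res \NN,
\]
and let $g_\alpha \colon X_\alpha \to A_\alpha$ be induced by the morphisms $A_i \res \NN \subseteq A_i \to A_\alpha$. For $\alpha \in \NN$, and in particular for $\alpha = 0$ and $\alpha = \delta$, this is the inclusion $A_\alpha \res \NN \subseteq A_\alpha$. Thus the square $g_0 \to g_\delta$ is the transpose of $f \res \NN \to f$, and the two have the same corner map.

The chain $(g_\alpha)_{\alpha \leq \delta}$ is smooth. Indeed, at a limit ordinal $\ell$ we have $\colim_{\alpha<\ell} X_\alpha = \colim_{i \in \ell \cap \NN} A_i \res \NN$. This is $X_\ell$ by definition if $\ell \notin \NN$, and by Lemma \ref{directed} if $\ell \in \NN$. It now suffices to show, for each $\alpha<\delta$, that the link $X_\alpha \to X_{\alpha+1}$ and the corner map of $g_\alpha \to g_{\alpha+1}$ are in $\M$. For then $f \res \NN \colon X_0 \to X_\delta$ is in $\M$ by transfinite composition, and the corner map of $g_0 \to g_\delta$ is in $\M$ by Lemma \ref{chains}.

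If $\alpha \notin \NN$, then $\alpha+1 \notin \NN$. So the link is an isomorphism, and the corner map is $A_\alpha \to A_{\alpha+1}$, which is in $\M$.

If $\alpha \in \NN$, then $S_\alpha \in \NN$. The generator $C_\alpha \to D_\alpha$ is its own restriction, so $S_\alpha$ factors as
\[\begin{tikzcd}
A_\alpha \arrow[r] & A_{\alpha+1} \\
X_\alpha \arrow[u, "g_\alpha"] \arrow[r] & X_{\alpha+1} \arrow[u, "g_{\alpha+1}"'] \\
C_\alpha \arrow[u] \arrow[r] & D_\alpha \arrow[u]
\end{tikzcd}\]
The lower square is $S_\alpha \res \NN$. It is a pushout by Lemma \ref{pushouts}(ii), so the link is in $\M$. The rectangle is also a pushout, hence so is the upper square, and its corner map is an isomorphism.
\end{proof}

\end{document}
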